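\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\T{\mathcal{T}}

\title{A short proof of the Ramsey goodness of trees in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\T(n,D)$ be the family of $n$-edge trees whose degrees are at most $D$. Ara\'ujo, Moreira and Pavez-Sign\'e proved that if $p\ge Cn^{-2/(r+2)}$ and $N\ge rn+C'/p$, then with high probability every blue-red colouring of the edges of $G(N,p)$ has a blue $K_{r+1}$ or red copies of all members of $\T(n,D)$. We give a short proof of this theorem which relies only on the inequalities of Hoeffding and Janson. It uses no regularity, transference or absorption, and it treats all trees in the same way. The main tool is a version of the Friedman--Pippenger embedding that always takes the first admissible vertex in a prescribed order. The proof also gives the correct order of magnitude of $N-rn$ for all $p\ge Cn^{-2/(r+1)}$.
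\end{abstract}

\maketitle

\section{Introduction}

A basic question about the binomial random graph $G(N,p)$ is which theorems of Ramsey theory remain true when it takes the place of the complete graph. We write $G\to(H_1,H_2)$ if no blue-red colouring of $E(G)$ avoids both a blue $H_1$ and a red $H_2$. For fixed graphs the question goes back to Frankl and R\"odl~\cite{FR} and to \L uczak, Ruci\'nski and Voigt~\cite{LRV}, and the threshold in the symmetric case was found by R\"odl and Ruci\'nski~\cite{RR}. Here one of the two graphs will grow with $N$.

Chv\'atal~\cite{Chv} showed that, for a tree $T$ with $n$ edges, $K_N\to(K_{r+1},T)$ holds exactly when $N>rn$. The extremal colouring consists of $r$ red cliques of order $n$ joined by blue edges. Pairs of graphs for which a colouring of this kind is optimal are the subject of \emph{Ramsey goodness}, introduced by Burr and Erd\H{o}s~\cite{BE}. Moreira~\cite{Mor} carried Chv\'atal's theorem over to $G(N,p)$ for paths, and Ara\'ujo, Moreira and Pavez-Sign\'e~\cite{AMP} did so for all trees of bounded degree. Let $\T(n,D)$ be the family of $n$-edge trees whose degrees are at most $D$. A graph is \emph{$\T(n,D)$-universal} if it contains all of these trees, and $G\to(K_{r+1},\T(n,D))$ means that every colouring of $G$ without a blue $K_{r+1}$ has a $\T(n,D)$-universal red graph. Our purpose is to give a short proof of the main theorem of~\cite{AMP}.

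\begin{theorem}[Ara\'ujo, Moreira and Pavez-Sign\'e]\label{thm:main}
Given $r,D\ge2$, there are $C,C'>0$ such that, whenever
\[p\ge Cn^{-2/(r+2)}\qquad\text{and}\qquad N\ge rn+C'/p,\]
we have $G(N,p)\to\big(K_{r+1},\T(n,D)\big)$ with high probability as $n\to\infty$.
\end{theorem}

The same argument covers smaller values of $p$.

\begin{theorem}\label{thm:general}
Given $r,D\ge2$, there are $C,C'>0$ such that, whenever
\[p\ge Cn^{-2/(r+1)}\qquad\text{and}\qquad N\ge rn+C'\max\Big\{p^{-1},\,n^{1-r}p^{-\binom{r+1}{2}}\Big\},\]
we have $G(N,p)\to\big(K_{r+1},\T(n,D)\big)$ with high probability as $n\to\infty$.
\end{theorem}

Colourings found by Moreira~\cite[Section~2]{Mor} show that the bound on $N$ is optimal apart from the value of $C'$, even for paths. Thus Theorem~\ref{thm:general} answers the first problem in~\cite[Section~5]{Mor}. Both theorems follow, by one application of Janson's inequality, from a deterministic statement. Call a collection of vertex sets \emph{separated} if they are pairwise disjoint and no edge joins two of them.

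\begin{theorem}\label{thm:det}
Given $D\ge2$, there is an integer $C_0$ such that the following holds for all positive integers $r,m,s,n$ with $m\le s\le n/(100r^2D^3)$. Every graph on at least $r(n+C_0m)$ vertices is $\T(n,D)$-universal or has separated sets $X_0,X_1,\dots,X_r$ with $|X_0|=m$ and $|X_1|=\dots=|X_r|=s$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{AMP} uses the sparse regularity lemma, the sparse stability theorem of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}, and an absorption-based result of Montgomery~\cite{Mon14} on trees with few leaves. The work closest to ours is that of Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}. Improving on Balla, Pokrovskiy and Sudakov~\cite{BPS}, they proved that $rn+m$ vertices are enough in Theorem~\ref{thm:det} when $s/n$ is small in terms of $r$ and $D$. Their theorem could replace Theorem~\ref{thm:det} in Section~\ref{sec:main}, and so gives another route to Theorems~\ref{thm:main} and~\ref{thm:general}. However, its proof is long. For $r=1$ it treats small and large $m$ separately and develops covering lemmas from~\cite{Mon19}. The induction on $r$ then has three cases, according to the number of leaves of the tree and the connectivity of the host. Our contribution is a proof of Theorem~\ref{thm:det} that needs none of this. We do not recover the exact bound of~\cite{MPY}, but $O(m)$ spare vertices are all that the random problem requires.

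Several of our ingredients are borrowed. The argument with tight sets in Lemma~\ref{lem:order} is due to Friedman and Pippenger~\cite{FP}, and was developed by Haxell~\cite{Hax}. Embedding a tree along random sets of geometrically decreasing size is the \emph{vortex} strategy of~\cite{MPY}, which comes from iterative absorption~\cite{BKLO}. Lemmas~\ref{lem:core} and~\ref{lem:cut} are standard, and Lemma~\ref{lem:sep} is a variant of a lemma in~\cite[Section~4]{AMP}. Linking two expanders through an edge of the tree appears in~\cite{Mor,AMP,MPY}, and deleting a neighbourhood to reduce $r$ appears in~\cite{BPS,MPY}. To our knowledge, the new points are the ordering rule in Lemma~\ref{lem:order}, the resulting induction in Proposition~\ref{prop:ind}, and the use of two scales in Section~\ref{sec:det}.

Section~\ref{sec:overview} sketches the argument. Section~\ref{sec:trees} contains the case $r=1$ of Theorem~\ref{thm:det}, and Section~\ref{sec:det} the general case. The random graph enters only in Section~\ref{sec:main}, where Theorems~\ref{thm:main} and~\ref{thm:general} are deduced.

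\section{Overview}\label{sec:overview}

\subsection{The proof of Theorem~\ref{thm:det} for $r=1$}
Here every $m$-set is adjacent to all but a small proportion of the host. The Friedman--Pippenger method embeds the tree leaf by leaf until few vertices remain, but these may span no edges. To control which vertices remain, we order the host and always take the first admissible neighbour. Apart from $Dm$ exceptions, a vertex that is unused at the end was admissible throughout. So if many early vertices are unused, then few parents can have sent a child to a late vertex, because each such parent is adjacent to none of them. We put a random set last in the order and embed a constant proportion of the tree. The random set is almost untouched and makes up most of what remains, so we can repeat.

\subsection{The proof of Theorem~\ref{thm:det} for $r\ge2$}
It is enough to find $s$ vertices which, together with their neighbours, number at most $n+O(m)$. In a counterexample we find one expander of order $n-O(s)$, and $r-1$ further expanders, each much larger than this deficit. The large expander and any one of the others would hold the tree between them, so they cannot be linked. It follows that all but $m$ neighbours of the large expander are separated from the small ones. These neighbours therefore satisfy the hypothesis of the case $r=1$, which bounds their number.

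\section{Trees in expanders}\label{sec:trees}

In this section $D\ge2$ is fixed and all trees have maximum degree at most $D$. Given a graph $H$ and $X\subseteq V(H)$, let $\Gamma(X)$ be the set of vertices with a neighbour in $X$, and let $N(X)=\Gamma(X)\setminus X$. As in~\cite{AMP}, we call $H$ a \emph{weak $(m,s)$-expander} if it has no two separated sets of sizes $m$ and $s$. This property passes to induced subgraphs, and it implies that
\begin{equation}\label{eq:weak}
|V(H)\setminus\Gamma(X)|<m+s\qquad\text{for every $m$-set }X\subseteq V(H).
\end{equation}
Our goal is the following result.

\begin{theorem}\label{thm:one}
There is an integer $C_1=C_1(D)$ such that, for all positive integers $m,s,n$ with $m\le s\le n/(200D^2)$, every weak $(m,s)$-expander on at least $n+C_1m$ vertices is $\T(n,D)$-universal.
\end{theorem}

We will grow rooted trees from a given vertex into a given set.

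\begin{definition}
Let $v\in V(H)$ and $U\subseteq V(H)\setminus\{v\}$. The pair $(v,U)$ is \emph{$m$-good} if $|\Gamma(X)\cap U|\ge D|X|$ for all $X\subseteq U\cup\{v\}$ with $|X|\le m$. A copy of a rooted tree \emph{in $(v,U)$} is a copy in $H[U\cup\{v\}]$ whose root is $v$.
\end{definition}

\subsection{Embedding along an order}
The key lemma is the Friedman--Pippenger theorem with one extra conclusion, part~(b).

\begin{lemma}\label{lem:order}
Let $(v,U)$ be $m$-good, let $\prec$ be a linear order on $U$, and let $T$ be a rooted tree with $t$ edges. Suppose that $|\Gamma(X)\cap U|>t+2Dm$ for every $m$-set $X\subseteq U$. Then there is a copy of $T$ in $(v,U)$ whose set $U'\subseteq U$ of unused vertices has the following properties.
\begin{enumerate}[(a)]
\item The pair $(w,U')$ is $m$-good for every childless vertex $w$ of the copy.
\item There is $U^*\subseteq U'$ with $|U'\setminus U^*|\le Dm$ such that, whenever $y$ is a child of $x$ in the copy, $x$ has no neighbour $z\in U^*$ with $z\prec y$.
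\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $v$, we add one child at a time. At any moment, let $R\subseteq U$ be the set of unused vertices, and for $x\in U\cup\{v\}$ let $f(x)$ be $D$ minus the current number of children of $x$. For $X\subseteq U\cup\{v\}$ put
\[\sigma(X)=|\Gamma(X)\cap R|-\sum_{x\in X}f(x).\]
If $m<|X|\le2m$, then $X$ contains an $m$-subset of $U$, and so $\sigma(X)>0$ at all times. We will maintain that $\sigma(X)\ge0$ whenever $|X|\le2m$. This is true initially, since $(v,U)$ is $m$-good.

Call $X$ \emph{tight} if $|X|\le2m$ and $\sigma(X)=0$. The empty set is tight, and tight sets have at most $m$ elements. The function $\sigma$ is submodular, so for tight $X$ and $Y$ we have
\[0\le\sigma(X\cup Y)\le\sigma(X)+\sigma(Y)-\sigma(X\cap Y)\le0.\]
Hence every union of tight sets is tight.

Suppose that $x$ needs a new child, so that $f(x)\ge1$. Let $Z$ be the union of the tight sets not containing $x$. Since
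\[0\le\sigma(Z\cup\{x\})=\big|(\Gamma(\{x\})\cap R)\setminus\Gamma(Z)\big|-f(x),\]
the vertex $x$ has a neighbour in $R\setminus\Gamma(Z)$. We take the \emph{first} such neighbour $y$ in the order $\prec$ as the new child. This lowers $\sigma(X)$ by one if $x\notin X$ and $y\in\Gamma(X)$, and otherwise leaves it unchanged. By the choice of $y$, no tight set is affected. So the invariant is maintained and, moreover, \emph{tight sets stay tight}.

At the end, the invariant gives (a), because $f=D$ on $U'\cup\{w\}$. For (b), let $Z^*$ be the union of all sets that are tight at the end, and put $U^*=U'\setminus\Gamma(Z^*)$. As $Z^*$ is tight, $|U'\setminus U^*|\le D|Z^*|\le Dm$. Every set $Z$ considered during the process is contained in $Z^*$. Therefore each neighbour of $x$ in $U^*$ was a candidate when the child $y$ was chosen, and so it comes after $y$.
\end{proof}

Good pairs are obtained by deleting a small set that expands badly.

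\begin{lemma}\label{lem:core}
Let $t\ge0$ and $m\ge1$ be integers, and let $V\subseteq V(H)$ with $|V|\ge m$. Suppose that $|\Gamma(X)\cap V|\ge t+6Dm$ for every $m$-set $X\subseteq V$. Then there is $S\subseteq V$ with $|V\setminus S|<m$ and $\delta(H[S])\ge D$ such that, for every $v\in V(H)$ with at least $D$ neighbours in $S$, the pair $(v,S\setminus\{v\})$ is $m$-good and contains a copy of every rooted tree with at most $t$ edges.
\end{lemma}

\begin{proof}
Let $Z\subseteq V$ be maximal subject to $|Z|\le2m$ and $|N(Z)\cap V|\le2D|Z|$. Then $|\Gamma(Z)\cap V|\le(2D+1)2m<6Dm$, so $|Z|<m$. Put $S=V\setminus Z$. By maximality, every $X\subseteq S$ with $1\le|X|\le m$ satisfies
\[|N(X)\cap S|\ge|N(X\cup Z)\cap V|-|N(Z)\cap V|>2D|X|.\]
In particular $\delta(H[S])\ge D$. Let $v$ have at least $D$ neighbours in $S$, and put $U=S\setminus\{v\}$. If $X\subseteq U\cup\{v\}$ has at most $m$ elements and $X\ne\{v\}$, then $|\Gamma(X)\cap U|\ge2D|X\setminus\{v\}|\ge D|X|$. Thus $(v,U)$ is $m$-good. Since $|V\setminus U|\le m$, every $m$-set in $U$ has more than $t+2Dm$ neighbours in $U$, and Lemma~\ref{lem:order} provides the trees.
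\end{proof}

\subsection{Cutting a tree}
For a vertex $b$ of a rooted tree $T$, let $T_b$ be the subtree formed by $b$ and its descendants, rooted at $b$.

\begin{lemma}\label{lem:cut}
If $T$ is a rooted tree and $1\le x\le|V(T)|$, then some $T_b$ has at least $x$ vertices and at most $Dx$ edges.
\end{lemma}

\begin{proof}
Take $b$ as far from the root as possible with $|V(T_b)|\ge x$. Then $e(T_b)$ is the sum of $|V(T_c)|$ over the at most $D$ children $c$ of $b$, and each term is less than $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
We use Hoeffding's inequality~\cite{Hoe} for sampling without replacement: if $Y\subseteq W$, $\eta>0$, and $W_1$ is a uniformly random subset of $W$ of a given size, then $|Y\cap W_1|\ge(|Y|/|W|+\eta)|W_1|$ with probability at most $\exp(-2\eta^2|W_1|)$.

Set $\eps=1/(20D)$ and $\mu=1/(200D^2)$, and let $C_2$ be an integer that is sufficiently large in terms of $D$. The next statement is the form of Theorem~\ref{thm:one} that we prove by induction. The term $(m/u)^{1/3}$ grows as $u$ decreases, and this pays for the error made in each step.

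\begin{prop}\label{prop:ind}
Let $(v,U)$ be $m$-good, let $u=|U|$, and let $T$ be a rooted tree with at most $u-C_2m$ edges. Suppose that some $W\subseteq U$ satisfies $|U\setminus W|\le2\eps u$ and
\begin{equation}\label{eq:pool}
|W\setminus\Gamma(X)|\le\big(\mu+(m/u)^{1/3}\big)|W|\qquad\text{for every $m$-set }X\subseteq U.
\end{equation}
Then there is a copy of $T$ in $(v,U)$.
\end{prop}

\begin{proof}
We use induction on $u$. Put $\theta=(m/u)^{1/3}$. Since $u\ge C_2m$, we may take $\theta$ to be as small as we like in terms of $D$. In particular, every $m$-set $X\subseteq U$ satisfies
\begin{equation}\label{eq:crude}
|W\setminus\Gamma(X)|\le2\mu u\qquad\text{and}\qquad|\Gamma(X)\cap U|\ge(1-2\eps-2\mu)u>u-\frac{u}{4D}+2Dm.
\end{equation}
So Lemma~\ref{lem:order} applies to all trees with at most $u-u/(4D)$ edges, and we may assume that $e(T)>u/2$.

By Lemma~\ref{lem:cut}, some $T_b$ has at least $u/(4D)$ vertices and at most $u/4$ edges. Let $T'$ be the rest of $T$, with $b$ kept as a leaf, and put $u'=u-e(T')$. Then $e(T')>u/4$ and $u'\ge e(T_b)+C_2m\ge|V(T_b)|$, so
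\begin{equation}\label{eq:sizes}
\frac{u}{4D}\le u'\le\frac{3u}{4}.
\end{equation}

Choose $W_1\subseteq W$ of size $\lfloor(1-\eps)u'\rfloor$ uniformly at random, and note that $|W_1|\ge u/(8D)$. By~\eqref{eq:pool} and Hoeffding's inequality with $\eta=\theta/20$, a given $m$-set $X\subseteq U$ violates
\begin{equation}\label{eq:sample}
|W_1\setminus\Gamma(X)|\le(\mu+1.05\,\theta)|W_1|
\end{equation}
with probability at most $\exp(-\theta^2u/(1600D))=\exp(-m/(1600D\theta))$. There are at most $(e/\theta^3)^m$ such sets and $\theta$ is small, so we can fix $W_1$ satisfying~\eqref{eq:sample} for all of them.

Order $U$ so that $L=U\setminus W$ comes first, $B=W\setminus W_1$ comes next, and $W_1$ comes last. As $e(T')\le u-u/(4D)$, Lemma~\ref{lem:order} gives a copy of $T'$ in $(v,U)$, together with sets $U^*\subseteq U'$, where $|U'|=u'$.

\begin{claim}\label{cl:pool}
The copy of $T'$ uses at most $Dm$ vertices of $W_1$.
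\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:pool}]
Suppose first that $L\cap U^*$ contains an $m$-set $X$. By Lemma~\ref{lem:order}(b), the parent of each used vertex of $W$ is outside $\Gamma(X)$, and so lies in $\{v\}\cup L\cup(W\setminus\Gamma(X))$. By~\eqref{eq:crude} and $|L|\le u/(10D)$, this gives
\[e(T')\le|L|+D\big(1+|L|+2\mu u\big)<u/4,\]
a contradiction. Hence $|L\cap U^*|<m$. Since $\eps u'\ge2.5\mu u$ by~\eqref{eq:sizes}, it follows that
\[|B\cap U^*|\ge u'-Dm-m-|W_1|\ge\eps u'-(D+1)m>2\mu u.\]
By~\eqref{eq:crude}, fewer than $m$ vertices of $U$ have no neighbour in $B\cap U^*$. By Lemma~\ref{lem:order}(b) again, the parent of each used vertex of $W_1$ is either $v$ or one of these vertices. So there are at most $m$ such parents, and they have at most $Dm$ children.
\end{proof}

Put $W'=W_1\cap U'$. By the claim, $|U'\setminus W'|\le\eps u'+1+Dm\le2\eps u'$. In particular $|W'|\ge u/(8D)$, and so $Dm=D\theta^3u\le\theta|W'|/20$. Thus, by~\eqref{eq:sample}, every $m$-set $X\subseteq U'$ satisfies
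\[|W'\setminus\Gamma(X)|\le(\mu+1.05\,\theta)\big(|W'|+Dm\big)\le(\mu+1.1\,\theta)|W'|\le\big(\mu+(m/u')^{1/3}\big)|W'|,\]
where the last step uses $1.1^3<4/3\le u/u'$. If $w$ is the image of $b$, then $(w,U')$ is $m$-good by Lemma~\ref{lem:order}(a). As $e(T_b)\le u'-C_2m$, the induction hypothesis gives a copy of $T_b$ in $(w,U')$, which completes a copy of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $C_1=C_2+1$, and let $H$ be the given expander. By~\eqref{eq:weak}, Lemma~\ref{lem:core} applies with $V=V(H)$ and $t=0$. It yields an $m$-good pair $(v,U)$ with $u=|U|\ge|V(H)|-m\ge n+C_2m$. By~\eqref{eq:weak} again, every $m$-set $X\subseteq U$ has $|U\setminus\Gamma(X)|<s+m\le(\mu+m/u)u$. So~\eqref{eq:pool} holds with $W=U$, and Proposition~\ref{prop:ind} embeds every tree in $\T(n,D)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

We start with a rough way of finding separated sets, which we will use at two different scales.

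\begin{lemma}\label{lem:sep}
Let $H$ be a graph on at least $rn$ vertices that is not $\T(n,D)$-universal, and let $k\le n/(7rD)$ be a positive integer. Then $H$ has separated sets $A_1,\dots,A_r$, each of size at least $k$, with $|A_r|\ge n-7(r-1)Dk$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}, applied with $m=k$ and $t=n$, every set $V$ of at least $k$ vertices contains a $k$-set $A$ with $|\Gamma(A)\cap V|<n+6Dk$. Start with $V=V(H)$. For $i=1,\dots,r-1$, let $A_i$ be such a set and delete $A_i\cup\Gamma(A_i)$ from $V$. Each step deletes at most $n+7Dk$ vertices, so $|V|\ge n-7(r-1)Dk\ge k$ throughout. Let $A_r$ be what remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Take $C_0=C_1+1$. We use induction on $r$, the case $r=1$ being Theorem~\ref{thm:one}. Let $r\ge2$, and call separated sets $X_0,\dots,X_r$ of the required sizes a \emph{hole}. Suppose that a graph $H$ on at least $r(n+C_0m)$ vertices has no hole and no copy of some $T\in\T(n,D)$. The absence of holes gives the following.
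\begin{itemize}
\item[$(*)$] If $Y,Y_1,\dots,Y_{r-1}$ are separated and $|Y_1|,\dots,|Y_{r-1}|\ge s$, then $H[Y]$ is a weak $(m,s)$-expander.
\end{itemize}

Put $k=11rD^2s$, so that $s\le k\le n/(7rD)$. By $(*)$ and Lemma~\ref{lem:sep} with $s$ in place of $k$, some set $V_r$ with $|V_r|\ge n-7(r-1)Ds\ge k$ induces a weak $(m,s)$-expander. By $(*)$ and Lemma~\ref{lem:sep} with $k$ itself, there are separated sets $A_1,\dots,A_r$ of size at least $k$, each of which also induces a weak $(m,s)$-expander. As $m\le s$, the set $V_r$ cannot contain $s$ vertices from each of two different sets $A_i$. After relabelling the $A_i$, we may therefore assume that $V_i=A_i\setminus V_r$ has at least $k-s$ vertices for every $i<r$.

The sets $V_1,\dots,V_r$ are disjoint. By~\eqref{eq:weak}, every $m$-set in $V_i$ has at least $|V_i|-2s$ neighbours in $V_i$. So we can apply Lemma~\ref{lem:core} to each $V_i$ with $t=t_i:=|V_i|-7Ds$, obtaining $S_i\subseteq V_i$ with $|S_i|\ge k-2s$. Note that
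\[t_r\ge n-7rDs\qquad\text{and}\qquad t_i\ge7rD^2s\quad\text{for }i<r.\]

\begin{claim}\label{cl:link}
Let $i,j\in[r]$ be distinct, with one of them equal to $r$. If a vertex $v$ has at least $D$ neighbours in $S_i$, then it has no neighbour in $S_j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:link}]
Root $T$ arbitrarily. By Lemma~\ref{lem:cut}, some $T_b$ has at least $7rDs$ vertices and at most $7rD^2s<n$ edges. Deleting the edge from $b$ to its parent leaves two trees, which we root at the ends of that edge. They have at most $7rD^2s$ and at most $n-7rDs$ edges, respectively. So one of them has at most $t_i$ edges and the other has at most $t_j$.

Suppose that $v\notin S_j$ and that $v$ has a neighbour $w\in S_j$. By Lemma~\ref{lem:core}, there is a copy of the former tree in $(v,S_i\setminus\{v\})$ and a copy of the latter in $(w,S_j\setminus\{w\})$. These are disjoint, and with the edge $vw$ they form a copy of $T$, a contradiction. This proves the claim for $v\notin S_j$. In particular it holds for every $v\in S_i$, so no edge joins $S_i$ to $S_j$, and the case $v\in S_j$ cannot occur.
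\end{proof}

It follows that $S_1,\dots,S_r$ are separated. Let $V_0$ be the set of vertices with fewer than $D$ neighbours in every $S_i$, and note that $V_0$ is disjoint from each $S_i$. If $V_0$ contained an $m$-set $X_0$, then each $S_i\setminus\Gamma(X_0)$ would have at least $k-2s-Dm\ge s$ vertices, giving a hole. Hence $|V_0|<m$.

Put $Y=\Gamma(S_r)\setminus V_0$. Every $v\in Y$ has at least $D$ neighbours in some $S_i$. Since $v$ has a neighbour in $S_r$, the claim forces $i=r$, and then shows that $v$ has no neighbour in $S_1\cup\dots\cup S_{r-1}$. Thus $Y,S_1,\dots,S_{r-1}$ are separated. By $(*)$ and Theorem~\ref{thm:one} we get $|Y|<n+C_1m$, and therefore
\[|\Gamma(S_r)|<n+C_0m.\]
So $H-\Gamma(S_r)$ has at least $(r-1)(n+C_0m)$ vertices, and by induction it has separated sets of sizes $m,s,\dots,s$, with $r-1$ sets of size $s$. As $S_r\subseteq\Gamma(S_r)$, any $s$ vertices of $S_r$ complete them to a hole, a contradiction.
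\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{A fact about the random graph}
We use Janson's inequality~\cite[Theorem~2.14]{JLR} in the following form. Given a family of subgraphs of $K_N$, let $\lambda=\sum_Qp^{e(Q)}$ and $\Delta=\sum_{Q,Q'}p^{e(Q\cup Q')}$, where the second sum is over ordered pairs of members, possibly equal, that share an edge. Then $G(N,p)$ contains no member of the family with probability at most $\exp(-\lambda^2/(2\Delta))$.

\begin{lemma}\label{lem:janson}
Let $m\le s$ be positive integers such that $ms^{j-1}p^{\binom j2}\ge2^{r+2}(r+2)N$ for all $2\le j\le r+1$. With probability at least $1-e^{-N}$, for all disjoint sets $X_0,\dots,X_r$ with $|X_0|=m$ and $|X_1|=\dots=|X_r|=s$, the graph $G(N,p)$ contains a $K_{r+1}$ with one vertex in each set.
\end{lemma}

\begin{proof}
Fix the sets, and consider the family of all cliques in $K_N$ that consist of one vertex from each of them. Group the pairs $Q,Q'$ by the set $I\subseteq\{0,\dots,r\}$ of indices at which they agree. Since $\prod_{i\in I}|X_i|\ge ms^{|I|-1}$, we get
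\[\Delta\le\sum_{|I|\ge2}\frac{\lambda^2}{ms^{|I|-1}p^{\binom{|I|}2}}\le\frac{\lambda^2}{2(r+2)N}.\]
So these sets fail with probability at most $e^{-(r+2)N}$. There are at most $(r+2)^N\le e^{(r+1)N}$ ways to choose the sets, and a union bound finishes the proof.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $q\ge1$ be the maximum in the statement, and set
\[\gamma=\frac1{200r^2D^3},\qquad M=2^{r+2}(r+2)(r+1)\gamma^{-r},\qquad C'=2rC_0M,\qquad C=C'/\gamma.\]
Put $m=\lceil Mq\rceil$ and $s=\lceil\gamma n\rceil$. The bound $p\ge Cn^{-2/(r+1)}$ gives $q\le n/C$. Hence, for large $n$,
\[m\le rC_0m\le C'q\le\gamma n\le s\le\frac{n}{100r^2D^3}.\]
By passing to an induced subgraph, we may assume that $N=r(n+C_0m)$, so that $N\le(r+1)n$. The logarithm of $n^{j-1}p^{\binom j2}$ is concave in $j$. Its minimum over $2\le j\le r+1$ is therefore attained at an endpoint, and equals $\log(n/q)$. For all such $j$ we obtain
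\[ms^{j-1}p^{\binom j2}\ge Mq\cdot\gamma^r\cdot\frac nq\ge2^{r+2}(r+2)N.\]
Thus, with high probability, $G=G(N,p)$ satisfies the conclusion of Lemma~\ref{lem:janson}.

Consider any blue-red colouring of such a graph $G$ whose red graph is not $\T(n,D)$-universal. By Theorem~\ref{thm:det}, there are disjoint sets $X_0,\dots,X_r$ of sizes $m,s,\dots,s$ with no red edge between any two of them. Some $K_{r+1}$ in $G$ has one vertex in each set, and all of its edges are blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=1$, and take $C'$ from Theorem~\ref{thm:general}. If $p\ge n^{-2/(r+2)}$, then the condition on $p$ in Theorem~\ref{thm:general} holds for large $n$, and
\[n^{1-r}p^{-\binom{r+1}2}=p^{-1}\big(np^{(r+2)/2}\big)^{1-r}\le p^{-1}.\]
So the condition on $N$ in that theorem is exactly $N\ge rn+C'/p$.
\end{proof}

\end{document}
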